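\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pb}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\HH{\mathbb H}
\newcommand\torus{\mathbb T}
\newcommand\Rp{\mathbb R_{>0}}
\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Li{\operatorname{Li}}

\title{The Riemann-Hilbert problem for infinite\\ uncoupled BPS structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

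\begin{document}
\maketitle

\begin{abstract}
\noindent Barbieri solved Bridgeland's Riemann-Hilbert problem for finite uncoupled BPS structures and every constant term. We remove the finiteness hypothesis: for any convergent uncoupled structure and any single constant term, we decide when a solution exists and construct it. We prove that solvability for almost every constant term forces finiteness, up to null classes, and that a dense set of simple active rays excludes every constant term. In particular, the problem posed by Bridgeland and Tulli for elliptic Calabi-Yau threefolds has no solution when the Euler characteristic is non-zero.
\end{abstract}

\section*{Introduction}

This paper is about the Riemann-Hilbert (RH) problem that Bridgeland \cite{B1} attaches to an uncoupled BPS structure and to a point $\xi$ of a torus, called the constant term. For finitely many active classes it was solved in \cite{B1} at a special value of $\xi$, and by Barbieri for every $\xi$ \cite[Theorem 4.4]{Bar}. We determine what becomes of Barbieri's theorem when there are infinitely many active classes.

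Infinite uncoupled structures arise from one-dimensional sheaves on Calabi-Yau threefolds, and have been studied through particular families. Bridgeland solved the problem for the resolved conifold at $\xi=1$ \cite{B2}. Threefolds with finitely many Gopakumar-Vafa invariants are considered in \cite{B3}, by Alexandrov and Pioline \cite{AP}, and by Koseki \cite{Kos}. For the fibre classes of an elliptic threefold, Bridgeland and Tulli \cite{BT} solved the problem without its growth condition at infinity, and asked for a solution of the full problem. Chuang and Tseng \cite{CT} found an obstruction in an example with non-active accumulation rays. Here we impose no form on the spectrum, and we allow it to grow exponentially.

We now describe the results.
\smallskip\\
\textbf{The Riemann-Hilbert problem.} Sections \ref{sec_bps} and \ref{sec_rh} set up the problem. One seeks meromorphic functions $Y_{\beta,r}(t)$ on half-planes $\HH_r$ that tend to $1$ at the origin and satisfy two-sided polynomial bounds at infinity. As the ray $r$ crosses a sector $\Delta$, they must jump by the \emph{Stokes product}
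\[
S_{\beta,\Delta}(t)=\prod_{Z(\gamma)\in\Delta}\big(1-\xi(\gamma)e^{-Z(\gamma)/t}\big)^{\Omega(\gamma)\bra\beta,\gamma\ket}.
\]
\textbf{Solutions.} Section \ref{sec_sol} contains the existence theorem, Theorem \ref{thm_main}, which rests on the analysis of Section \ref{sec_an}. A solution exists if and only if the Stokes products continue meromorphically with two-sided polynomial bounds, and the sum of their arguments around the circle has bounded logarithmic means. The last condition does not follow from the others. The solution is given by an explicit integral and is unique up to a rational function. For finite structures the conditions always hold, which gives Barbieri's existence theorem. For spectra of polynomial growth and unitary $\xi$, the solution is a canonical product of Gamma functions.
\smallskip\\
\textbf{The converse of Barbieri's theorem.} In Section \ref{sec_conv} we show that a structure whose problem is solvable for almost every $\xi$ has only finitely many active classes that are not null. When $Z$ is injective, there is a dichotomy: the problem is solvable either for every $\xi$ or for almost no $\xi$ (Theorem \ref{thm_conv}). Both statements hold even without the condition at infinity. The dichotomy is false for some non-injective $Z$. The proof combines continuation in several complex variables with two arithmetic arguments.
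\smallskip\\
\textbf{Dense rays and Calabi-Yau threefolds.} Call an active ray simple if its active classes are proportional and not null. In Section \ref{sec_cy} we prove that solvability for a single $\xi$ forces the simple rays to be nowhere dense (Theorem \ref{thm_dense}), and that this is optimal. It gives a negative answer to the question of \cite{BT}. For a threefold with Euler characteristic $e\neq0$, Gopakumar-Vafa invariants $n_\alpha$ of at most exponential growth, and very general K\"ahler parameter, the problem at $\xi=1$ is solvable exactly when finitely many $n_\alpha$ are non-zero and
\[
e=2\sum_{\alpha\text{ effective}}n_\alpha
\]
(Theorem \ref{thm_cy}). This restricts a statement of \cite{Kos}, as explained in Section \ref{sec_rel}.

\section{BPS structures and notation}\label{sec_bps}

We follow the conventions of \cite{B1,Bar}.

\begin{definition}
An integral \emph{BPS structure} $(\Gamma,Z,\Omega)$ consists of a lattice $\Gamma$ with an integral skew form $\bra-,-\ket$, a homomorphism $Z\colon\Gamma\to\C$, and an even function $\Omega\colon\Gamma\to\Z$. A class $\gamma$ with $\Omega(\gamma)\neq0$ is \emph{active}, and so is the ray $Z(\gamma)\Rp$. Active classes must satisfy the \emph{support property} $|Z(\gamma)|>C\|\gamma\|$, for a fixed norm and a fixed $C>0$.

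The structure is \emph{uncoupled} if any two active classes pair to zero. It is \emph{convergent} if $\sum_\gamma|\Omega(\gamma)|e^{-\lambda|Z(\gamma)|}<\infty$ for some $\lambda>0$.
\end{definition}

\emph{All BPS structures in this paper are integral, convergent and uncoupled.} We fix a number $R>\lambda$ and write
\[
\Omega_\beta(\gamma):=\Omega(\gamma)\bra\beta,\gamma\ket.
\]
A class is \emph{null} if it pairs to zero with all of $\Gamma$. Null active classes do not enter the RH problem. We call the structure \emph{essentially finite} if all but finitely many active classes are null.

\subsubsection*{Twisted torus}
Let $\torus$ be the set of maps $\xi\colon\Gamma\to\C^*$ with $\xi(\alpha+\beta)=(-1)^{\bra\alpha,\beta\ket}\xi(\alpha)\xi(\beta)$. Let $\Pi\subset\Gamma$ be the subgroup generated by the active classes, and put
\[
V:=\Hom(\Pi,\R),\qquad V_\C:=\Hom(\Pi,\C).
\]
The form vanishes on $\Pi$, so $\xi|_\Pi=e^\theta$ for some $\theta\in V_\C$, and every $\theta$ occurs. It is determined modulo the lattice of \emph{periods} $\Hom(\Pi,2\pi i\Z)$. Only $\xi|_\Pi$ will matter, and conditions such as $\xi=1$ refer to this restriction. We call $\xi$ \emph{unitary} if $\Re\theta=0$. We write $x_\gamma=e^{\theta(\gamma)}$ for $\gamma\in\Pi$, and regard $Z$ as a point of $V_\C$.

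\subsubsection*{Doubling construction}
Our examples are specified on a lattice $\Pi_0$ with zero form. It is understood that $\Gamma=\Pi_0\oplus\Pi_0^\vee$ with its standard symplectic form, and that $Z$ and $\Omega$ are extended by zero. Every homomorphism $\Pi_0\to\Z$ is then of the form $\bra\beta,-\ket$, and no active class is null.

\section{Riemann-Hilbert problems}\label{sec_rh}

For a ray $r\subset\C^*$, let $\HH_r$ be the open half-plane that it bisects. The letter $\Delta$ always denotes a sector of angle less than $\pi$ whose boundary rays $r,r'$, in clockwise order, are non-active. We put $\HH_\Delta:=\HH_r\cap\HH_{r'}$.

Let $T_\Delta\subset V_\C$ be the interior of the convex tube
\[
\big\{\theta:\ \Re\theta(\gamma)\le-R|Z(\gamma)|\ \text{ for all active $\gamma$ with }Z(\gamma)\in\Delta\big\}.
\]
On $T_\Delta$ the product
\[
F_{\beta,\Delta}(\theta):=\prod_{Z(\gamma)\in\Delta}(1-x_\gamma)^{\Omega_\beta(\gamma)}
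\]
converges absolutely and uniformly. So does its expansion in the $x_\gamma$, which has integer coefficients. Since $\Omega_\beta$ is odd,
\begin{equation}\label{eq_sym}
F_{\beta,-\Delta}(\theta)=F_{\beta,\Delta}(-\theta)^{-1}.
\end{equation}

Fix $\xi=e^\theta$. The \emph{Stokes product} $S_{\beta,\Delta}(t):=F_{\beta,\Delta}(\theta-Z/t)$ is defined for those $t\in\HH_\Delta$ with $\theta-Z/t\in T_\Delta$. This set is convex in the coordinate $1/t$. By the support property it contains all small $t$ in any closed subsector of $\HH_\Delta$, and there $\log S_{\beta,\Delta}=O(e^{-c/|t|})$ with $c>0$.

A function $f$ on a sector is \emph{moderate} if there is $k$ such that $|t|^{-k}<|f(t)|<|t|^k$ at all points of the sector with $|t|$ large.

\begin{pb}\label{pb}
For every $\beta\in\Gamma$ and every non-active ray $r$, find a meromorphic function $Y_{\beta,r}$ on $\HH_r$ such that
\begin{itemize}
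\item[$RH_1$] if $r,r'$ bound $\Delta$ in clockwise order, then $Y_{\beta,r}=Y_{\beta,r'}\cdot S_{\beta,\Delta}$ wherever $S_{\beta,\Delta}$ is defined;
\item[$RH_2$] $Y_{\beta,r}(t)\to1$ as $t\to0$ in any closed subsector of $\HH_r$;
\item[$RH_3$] $Y_{\beta,r}$ is moderate on $\HH_r$.
\end{itemize}
\end{pb}

As in \cite{BT}, a \emph{weak solution} is only required to satisfy $RH_1$ and $RH_2$. Other formulations ask the functions $Y_{\beta,r}$ to have one or both of the following properties:
\begin{itemize}
\item[(a)] the function tends to $1$ as $t\to0$ in its whole domain;
\item[(b)] it has finitely many zeroes and poles, all in a given set $P\subset\C^*$.
\end{itemize}
The holomorphic problem of \cite{B1} has $P=\emptyset$. The problem of \cite[Problem 2.6]{Bar} asks for (a), and for (b) with $P$ the set of points $Z(\gamma)/(\theta(\gamma)+2\pi ik)$. Theorem \ref{thm_main} covers these variants, and our non-existence results apply to all of them.

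\begin{prop}\label{prop_uniq}
Two weak solutions are related by $Y'_{\beta,r}=g_\beta Y_{\beta,r}$, where $g_\beta$ is meromorphic on $\C$ and $g_\beta(0)=1$. If both are solutions, then $g_\beta$ is rational.
\end{prop}
\begin{proof}
This is the Liouville argument of \cite{B1,Bar}. By $RH_1$ the quotients $Y'_{\beta,r}/Y_{\beta,r}$ glue to a meromorphic function on $\C^*$. It tends to $1$ at the origin by $RH_2$. Under $RH_3$ it is meromorphic at infinity.
\end{proof}

\section{Complex analysis}\label{sec_an}

We start from the modified Gamma function of \cite{Bar}. For $x\in[0,1]$, $y\in\C\setminus\R_{\le0}$ and an integer $p\ge1$, put
\[
\Lambda_x(y):=\frac{\Gamma(x+y)\,e^y}{\sqrt{2\pi}\,y^{x+y-1/2}},\qquad
\Lambda^{(p)}_x(y):=\Lambda_x(y)\exp\Big(\sum_{m=1}^p\frac{(-1)^{m}B_{m+1}(x)}{m(m+1)\,y^m}\Big),
\]
where $B_m$ are the Bernoulli polynomials. These functions have no zeroes or poles.

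\begin{lem}\label{lem_gamma}
\begin{enumerate}
\item If $\Im y>0$, then $\Lambda^{(p)}_x(y)\,\Lambda^{(p)}_{1-x}(-y)=\big(1-e^{2\pi i(x+y)}\big)^{-1}$.
\item If $0<\eta<\pi/2$ and $|\arg y|\le\pi-\eta$, then
\[
|\log\Lambda^{(p)}_x(y)|\le C_{p,\eta}\,|y|^{-p-1}\min(1,|y|).
\]
\end{enumerate}
\end{lem}
\begin{proof}
In \emph{1.}\ the exponential factors cancel, because $B_m(1-x)=(-1)^mB_m(x)$. What remains is Euler's reflection formula, with $\log(-y)=\log y-\pi i$.

For $|y|\ge1$, part \emph{2.}\ is Stirling's expansion of $\log\Gamma(x+y)$ \cite[Section 1.1]{MOS}, which is uniform in $x\in[0,1]$. For $|y|\le1$ we have $|x+y|\ge|y|\sin\eta$. Hence $\log\Lambda_x(y)=O(1+|\log|y||)$, while the sum is $O(|y|^{-p})$.
\end{proof}

The next lemma isolates the only term of a Cauchy integral that can violate $RH_3$.

\begin{lem}\label{lem_cauchy}
Let $c_j=e^{i\phi_j}\Rp$, $1\le j\le N$, be distinct rays oriented outwards. Let $L_j$ be holomorphic near $c_j$, with $L_j(\tau),L_j'(\tau)=O(|\tau|^2)$ as $\tau\to0$ on $c_j$.
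\begin{enumerate}
\item There is a holomorphic function $G$ on $\C^*\setminus\bigcup c_j$ that tends to $0$ at the origin, continues across each $c_j$ from both sides, and satisfies $G_{\rm left}-G_{\rm right}=L_j$ there.
\item Suppose that each $L_j$ is holomorphic in an open sector around $c_j$, with $\Re L_j=O(\log|t|)$ at infinity. Then one can take
\begin{equation}\label{eq_G}
G(t)=\frac1{2\pi i}\sum_j\int_{c_j}\frac{t\,L_j(\tau)}{\tau(\tau-t)}\,d\tau,
\end{equation}
and, uniformly in $\arg t$ as $|t|\to\infty$,
\begin{equation}\label{eq_J}
\Re G(t)=-\frac{J(|t|)}{2\pi}+O(\log|t|),\qquad
J(\rho):=\sum_j\int_0^\rho\Im L_j(xe^{i\phi_j})\,\frac{dx}x .
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
For \emph{1.}, cut the integrals in \eqref{eq_G} into the pieces $m\le|\tau|\le m+1$. For $m\ge1$ the piece is holomorphic in $|t|<m$ and vanishes at $0$. Subtract a Taylor polynomial so that it is smaller than $2^{-m}$ on $|t|\le m/2$. The sum of the pieces then converges. It has the required jumps by Plemelj's formula, and it continues across the rays by deforming the contours. The piece $m=0$ is $t$ times a sum of Cauchy integrals whose densities $L_j(\tau)/\tau$ are Lipschitz and vanish at $0$. Such integrals are bounded near $0$ \cite{Mus}, so $G=O(|t|)$.

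For \emph{2.}, the gradient estimate for the harmonic function $\Re L_j$ gives $|\tau L_j'(\tau)|\le C\log(2+|\tau|)$ on $c_j$. Thus \eqref{eq_G} converges without subtractions. Let $|t|=\rho\ge2$ and $\tau_j=\rho e^{i\phi_j}$. For $\tau=u\tau_j$ with $u>0$, the same estimate gives
\begin{equation}\label{eq_osc}
|L_j(\tau)-L_j(\tau_j)|\le C'\,|\log u|\,(1+|\log u|)\log\rho .
\end{equation}
Write the kernel as
\[
\frac{t}{\tau(\tau-t)}=-\frac{\mathbf 1_{u<1}}{\tau}+k(\tau),\qquad k(\tau):=\frac1{\tau-t}-\frac{\mathbf 1_{u>1}}\tau .
\]
The first term contributes $-J(\rho)/2\pi$ to $\Re G$. Since $|\tau-t|\ge\rho|1-u|$, we have
\[
|k(\tau)\,d\tau|\le\frac{du}{|1-u|\max(1,u)} .
\]
By \eqref{eq_osc}, replacing $L_j(\tau)$ by $L_j(\tau_j)$ in the second term costs $O(\log\rho)$. Finally, $\int_{c_j}k\,d\tau$ has real part $\log(\rho/|t|)=0$. Its imaginary part is the variation of $\arg(\tau-t)$, which is at most $\pi$ in absolute value. So what is left contributes at most $\frac12\sum_j|\Re L_j(\tau_j)|=O(\log\rho)$ to $|\Re G|$.
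\end{proof}

In Section \ref{sec_conv} we need some known results in several variables. For a subset $A$ of a domain $U\subset\C^n$, let $\omega_{A,U}$ be the relative extremal function, as in \cite[Section 1]{JP}. It is plurisubharmonic with values in $[0,1]$, and it decreases when $A$ and $U$ increase. It vanishes on $A$ if $A$ is locally pluriregular. Pluripolar sets have measure zero.

\begin{thm}\label{thm_scv}
\begin{enumerate}
\item For any $E\subset\C^n$, let $A$ be the set of points of $E$ at which $E$ is locally pluriregular. Then $E\setminus A$ is pluripolar, and $A$ is empty or locally pluriregular.
\item Let $U\subset\C^n$ and $D^0\subset D\subset\C$ be convex domains, and let $A\subset U$ be locally pluriregular. Let $f$ be holomorphic on $U\times D^0$, and suppose that $f(a,\cdot)$ continues meromorphically to $D$ for each $a\in A$. Then $f$ continues meromorphically to
\[
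\{(\theta,s)\in U\times D:\ \omega_{A,U}(\theta)+\omega_{D^0,D}(s)<1\}.
\]
\item A meromorphic function on a connected open tube in $\C^n$ continues meromorphically to the convex hull of the tube.
\end{enumerate}
\end{thm}

Part \emph{1.}\ is due to Bedford and Taylor \cite{BeT}; see \cite[Remark 2.1(f)]{JP}. Part \emph{2.}\ is Rothstein's theorem followed by the cross theorem for meromorphic functions \cite[Theorems 4.1 and 1.3]{JP}. Part \emph{3.}\ follows from Bochner's tube theorem, since meromorphic functions extend to the envelope of holomorphy \cite[Theorem 3.6.6]{JPbook}.

The last lemma is a version with parameters of Borel's rationality theorem. We use the classical method of Hankel determinants, due to Borel and P\'olya.

\begin{lem}\label{lem_borel}
Let $F=\sum_{k\ge0}P_k(u)q^k$, where the $P_k$ are integer Laurent polynomials in variables $u=(u_1,\dots,u_l)$ and $|P_k|\le C^{k+1}$ on the unit torus. Suppose that there is $\rho_0>1$ such that, for each $u$ in the unit torus, $F(u,\cdot)$ continues meromorphically to $|q|<\rho_0$. Then $F$ is a rational function of $(u,q)$ over $\Q$.
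\end{lem}
\begin{proof}
Let $H_N:=\det(P_{i+j})_{0\le i,j\le N}$. The functions $N^{-2}\log|H_N|$ are uniformly bounded above on the unit torus.

Fix $1<\rho<\rho_0$ and a point $u$ of that torus. Choose a polynomial $Q(q)$, of degree $m$ say, with $Q(0)=1$ and $QF=\sum b_kq^k$, where $b_k=O(\rho^{-k})$. Column operations replace $P_{i+j}(u)$ by $b_{i+j}$ in all columns $j\ge m$. Expanding the determinant gives
\[
|H_N(u)|\le(N+1)!\;e^{O(N)}\rho^{-N(N+1)} .
\]
Hence $\limsup N^{-2}\log|H_N(u)|\le-\log\rho$. By Fatou's lemma, the mean of $\log|H_N|$ over the unit torus is negative, possibly $-\infty$, for all large $N$. For a non-zero integer Laurent polynomial this mean is non-negative, by Jensen's formula in each variable. So $H_N=0$ for all large $N$, and $F$ is rational over $\Q(u)$ by Kronecker's criterion.
\end{proof}

\section{Solution to the RH problem for convergent structures}\label{sec_sol}

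\subsection{Spectra of polynomial growth}

We begin with the case closest to \cite{Bar}. Let $\xi$ be unitary. For each active $\gamma$ choose $a(\gamma)\in[0,1]$ with $\xi(\gamma)=e^{2\pi ia(\gamma)}$ and $a(-\gamma)=1-a(\gamma)$. For a non-active ray $r=z\Rp$, let $\Gamma_r$ be the set of active classes with $\Im(Z(\gamma)/z)<0$.

\begin{prop}\label{prop_gamma}
Suppose that $\xi$ is unitary and that $\sum_{\gamma\text{ active}}|\Omega(\gamma)|\,|Z(\gamma)|^{-p}<\infty$ for an integer $p\ge1$. Then
\begin{equation}\label{eq_prod}
Y^{(p)}_{\beta,r}(t):=\prod_{\gamma\in\Gamma_r}\Lambda^{(p)}_{a(\gamma)}\Big(-\frac{Z(\gamma)}{2\pi it}\Big)^{-\Omega_\beta(\gamma)}
\end{equation}
is a weak solution without zeroes or poles. Moreover $\log Y^{(p)}_{\beta,r}=o(|t|^{p+1})$ at infinity in closed subsectors of $\HH_r$.
\end{prop}
\begin{proof}
If $t$ makes an angle at most $\pi/2-\eta$ with $r$ and $\gamma\in\Gamma_r$, then $y=-Z(\gamma)/2\pi it$ has $|\arg y|\le\pi-\eta$. By Lemma \ref{lem_gamma} and the support property, the logarithms of the factors have absolute sum at most
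\[
C|t|^{p+1}\sum_{\gamma\text{ active}}|\Omega(\gamma)|\,|Z(\gamma)|^{-p}\min\big(1,|Z(\gamma)/t|\big).
\]
This gives convergence, $RH_2$, and the bound at infinity.

If $r,r'$ bound $\Delta$ in clockwise order, then $\Gamma_{r'}$ is obtained from $\Gamma_r$ by replacing each $\gamma$ with $Z(\gamma)\in\Delta$ by $-\gamma$. Since $\Omega_\beta$ is odd, $RH_1$ follows from part \emph{1.}\ of Lemma \ref{lem_gamma}.
\end{proof}

\subsection{General case}

Let now the BPS structure and $\xi$ be arbitrary. Consider the conditions
\begin{itemize}
\item[$(S_0)$] every $S_{\beta,\Delta}$ continues meromorphically to $\HH_\Delta$;
\item[$(S_1)$] every $S_{\beta,\Delta}$ is moderate on $\HH_\Delta$.
\end{itemize}
Assume $(S_0)$. If $r,r'$ bound $\Delta$ in clockwise order, put $S_\beta^{r,r'}:=S_{\beta,\Delta}$ and $S_\beta^{r',r}:=S_{\beta,\Delta}^{-1}$. Put also $S_\beta^{r,r}:=1$. Then
\begin{equation}\label{eq_cocycle}
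S_\beta^{r,r'}S_\beta^{r',r''}=S_\beta^{r,r''}\quad\text{on }\HH_r\cap\HH_{r'}\cap\HH_{r''}.
\end{equation}
Indeed, if this sector is non-empty, the three rays lie in an open half-plane. The identity is then clear for small $t$, and it persists by continuation.

Choose non-active rays $r_j$, $j\in\Z/N\Z$, in clockwise order, that cut $\C^*$ into sectors of angle less than $\pi/2$. Let $\Delta_j$ be the one between $r_j$ and $r_{j+1}$. In the interior of $\Delta_j$ choose a ray $c_j$ that avoids the countably many zeroes and poles of the functions $S_{\beta,\Delta_j}$. The closed sector $\Sigma_j$ between $c_{j-1}$ and $c_j$ lies in $\HH_{r_j}$.

Let $L_j:=\log S_{\beta,\Delta_j}$ near $c_j$, with the branch that vanishes at the origin. Let $J_\beta$ be the function $J$ of \eqref{eq_J} for these $L_j$. Our last condition, which resembles Lindel\"of's condition for entire functions of integer order, is
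\begin{itemize}
\item[$(S_2)$] $J_\beta(\rho)=O(\log\rho)$ as $\rho\to\infty$, for every $\beta$.
\end{itemize}

\begin{thm}\label{thm_main}
Let $(\Gamma,Z,\Omega)$ be an integral convergent uncoupled BPS structure, and let $\xi\in\torus$.
\begin{enumerate}
\item Problem \ref{pb} has a weak solution if and only if $(S_0)$ holds.
\item It has a solution if and only if $(S_0)$, $(S_1)$ and $(S_2)$ hold. A solution is then given, for $t\in\HH_r$ in the interior of $\Sigma_j$, by
\begin{equation}\label{eq_sol}
Y_{\beta,r}(t)=S_\beta^{r,r_j}(t)\,\exp\Big(\frac1{2\pi i}\sum_{k}\int_{c_k}\frac{t\,\log S_{\beta,\Delta_k}(\tau)}{\tau(\tau-t)}\,d\tau\Big).
\end{equation}
It is the only solution for which each $Y_{\beta,r_j}$ has no zeroes or poles on $\Sigma_j$. The others are its multiples by rational functions equal to $1$ at the origin.
\item Suppose that the problem is solvable. There is a solution with property {\rm(a)}, or {\rm(b)}, if and only if all the Stokes products have that property. In that case \eqref{eq_sol} has it.
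\item Suppose that the problem is solvable and the hypotheses of Proposition \ref{prop_gamma} hold. Then \eqref{eq_sol} equals $e^{Q_\beta(t)}Y^{(p)}_{\beta,r}(t)$, where $Q_\beta$ is a polynomial of degree at most $p$.
\end{enumerate}
\end{thm}
\begin{proof}
We fix $\beta$ and omit it. By $RH_1$, every Stokes product is a quotient $Y_r/Y_{r'}$. This proves the necessity of $(S_0)$, of $(S_1)$, and of the condition in \emph{3}.

Assume $(S_0)$. Let $G$ be given by Lemma \ref{lem_cauchy}, and let $G_j$ be its continuation from the interior of $\Sigma_j$ to a neighbourhood of $\Sigma_j$. As $\Sigma_j$ lies on the left of $c_j$, we have $e^{G_j}=e^{G_{j+1}}S^{r_j,r_{j+1}}$ near $c_j$. By \eqref{eq_cocycle}, the formula
\begin{equation}\label{eq_glue}
Y_r:=S^{r,r_j}\,e^{G_j}\quad\text{near }\HH_r\cap\Sigma_j
\end{equation}
defines meromorphic functions on the half-planes $\HH_r$, and they satisfy $RH_1$. A closed subsector of $\HH_r$ meets $\Sigma_j$ inside a closed subsector of $\HH_r\cap\HH_{r_j}$, so $RH_2$ holds. This proves \emph{1}. Since $e^{G_j}$ has no zeroes or poles and tends to $1$ at the origin, $Y_r$ inherits (a) and (b) from the Stokes products.

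Assume also $(S_1)$. Then $S_{\Delta_j}$ has finitely many zeroes and poles in $\Delta_j$. So $L_j$ is holomorphic in a sector around $c_j$, with $\Re L_j=O(\log|t|)$. We may therefore take for $G$ the integral \eqref{eq_G}, and \eqref{eq_glue} becomes \eqref{eq_sol}. If $(S_2)$ holds, \eqref{eq_J} shows that $e^{G_j}$ is moderate on $\Sigma_j$. Thus $RH_3$ holds.

Conversely, let $Y'$ be any solution, so that $(S_0)$ and $(S_1)$ hold. Let $g=Y'/Y$ be the function of Proposition \ref{prop_uniq}. On $\Sigma_j$ it equals $Y'_{r_j}e^{-G_j}$. Hence $g$ has no zeroes or poles for large $|t|$, and
\[
\log|g(t)|=\frac{J(|t|)}{2\pi}+O(\log|t|).
\]
For large $\rho$, the mean of the harmonic function $\log|g|$ over $|t|=\rho$ is an affine function of $\log\rho$. This proves $(S_2)$. The uniqueness statements follow from Proposition \ref{prop_uniq}. We have proved \emph{2.}\ and \emph{3}.

In \emph{4.}\ the Stokes products have no zeroes or poles, so neither has $Y$. Thus $Y/Y^{(p)}=e^Q$ with $Q$ entire. Since $\Re Q=o(|t|^{p+1})$, the function $Q$ is a polynomial of degree at most $p$.
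\end{proof}

\begin{rmk}\label{rmk_finite}
A factor $1-\xi(\gamma)e^{-Z(\gamma)/t}$ is holomorphic and non-constant at $t=\infty$. So it is moderate, and its argument is bounded along any $c_j\subset\HH_{Z(\gamma)\Rp}$ that avoids its zeroes. If $Z(\gamma)\in\Delta$, it has on $\HH_\Delta$ the properties (a) and (b) required in \cite{Bar}. Hence the problem of \cite{Bar} is solvable for every $\xi$ when the structure is essentially finite.
\end{rmk}

\begin{rmk}\label{rmk_sym}
The theorem shows that, given $(S_0)$ and $(S_1)$, condition $(S_2)$ does not depend on the rays $r_j,c_j$. It is automatic if $\xi^2=1$. Indeed, choose the rays symmetrically under $t\mapsto-t$. By \eqref{eq_sym}, opposite rays then make opposite contributions to $J_\beta$.
\end{rmk}

\begin{exm}
In general $(S_2)$ cannot be omitted. Take $\Pi_0=\Z\delta$, $Z(\delta)=1$ and $\xi(\delta)=i$. Let the non-zero invariants be
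\[
\Omega\big(\pm(4^j+5)\delta\big)=1,\qquad\Omega\big(\pm(4^j+1)\delta\big)=-1,\qquad j\ge1 .
\]
Let $\bra\beta,\delta\ket=1$ and $\Delta\supset\Rp$. Put $\psi(z)=\frac d{dz}\big(z\log(1-ie^{-z})\big)$. This function is $\log(1-i)+O(|z|)$ near $0$, and decays exponentially in closed subsectors of $\Re z>0$. So for large $t\in\HH_\Delta$,
\[
\log S_{\beta,\Delta}(t)=\sum_{j\ge1}\int_{4^j+1}^{4^j+5}\psi(k/t)\,dk=4\log(1-i)\log_4|t|+O(1).
\]
Likewise $\log S_{\beta,-\Delta}(-t)=-4\log(1+i)\log_4|t|+O(1)$. Thus $(S_0)$ and $(S_1)$ hold. But $J_\beta(\rho)\sim-\pi(\log\rho)^2/\log4$, so there is no solution.
\end{exm}

\section{The converse of Barbieri's theorem}\label{sec_conv}

We now vary the constant term. Let $E\subset V_\C$ be the set of $\theta$ such that Problem \ref{pb} has a \emph{weak} solution for $\xi=e^\theta$.

\begin{thm}\label{thm_conv}
For an integral convergent uncoupled BPS structure, the following are equivalent:
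\begin{itemize}
\item[\rm(i)] the structure is essentially finite;
\item[\rm(ii)] Problem \ref{pb} has a solution for every $\xi$;
\item[\rm(iii)] Problem \ref{pb} has a weak solution for almost every $\xi$.
\end{itemize}
Suppose that these conditions fail and that $Z$ is injective on $\Pi$. Then $E$ lies in the union of a pluripolar set and a real hyperplane $\{\Re\theta(\delta)=0\}$, where $0\neq\delta\in\Pi\otimes\R$. In particular $E$ has measure zero.
\end{thm}

The hyperplane is needed, as Proposition \ref{prop_gamma} shows when $\Pi$ has rank one.

We will prove that the products $F_{\beta,\Delta}$ are rational, and conclude with the next lemma. Its one-variable case follows from M\"uller's theorem on rational $2$-functions \cite{Mul}. The idea of moving congruences between different expansions of a rational function appears in \cite{BHS}.

\begin{lem}\label{lem_arith}
Let $\mathcal C\subset\Pi\setminus\{0\}$ be a set on which a real linear form $d$ satisfies $d(\gamma)\ge c\|\gamma\|$, with $c>0$. Let $\Omega\colon\mathcal C\to\Z$ be any function and $j\colon\Pi\to\Z$ a homomorphism. If
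\[
F=\prod_{\gamma\in\mathcal C}(1-x_\gamma)^{\Omega(\gamma)j(\gamma)}
\]
is a rational function over $\Q$, then $\Omega(\gamma)j(\gamma)=0$ for all but finitely many $\gamma$.
\end{lem}
\begin{proof}
We compute in the integral domain of formal series in the $x_\gamma$ that have finitely many terms in each half-space $d\le\text{const}$. We may assume $j\ne0$ and, after moving an integer factor into $\Omega$, that $j$ is surjective. Choose monomial coordinates $(x,u)$ such that $x_\gamma$ has degree $j(\gamma)$ in $x$. Then
\begin{equation}\label{eq_lambert}
\Psi:=\frac{x\,\partial_xF}{F}=-\sum_{\gamma\in\mathcal C}j(\gamma)^2\,\Omega(\gamma)\frac{x_\gamma}{1-x_\gamma}.
\end{equation}
Factor $F=x^eh(u)\prod B_l^{m_l}$ with $m_l\neq0$. Here the $B_l\in\Z[x,u^{\pm1}]$ are irreducible and pairwise non-associate, have positive degree in $x$, and are not divisible by $x$. With $B=\prod B_l$ we have $B\Psi\in\Z[x,u^{\pm1}]$.

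\smallskip\noindent\emph{A congruence.} Let $p$ be a prime and $N=p^k$. Let $\pi_N$ be the operation that keeps the terms whose degree in $x$ is divisible by $N$. We have
\[
\tilde\Psi:=\Psi(x,u)-\Psi(x^p,u^p)=-\sum_{\gamma\in\mathcal C}\ \sum_{m\ge1,\ p\nmid m}j(\gamma)^2\,\Omega(\gamma)\,x_{m\gamma},
\]
so $\pi_N\tilde\Psi\equiv0 \bmod N^2$. Put
\[
\tilde B:=\prod_{\zeta^N=1}B(\zeta x,u)\,B(\zeta^px^p,u^p)\in\Z[x^N,u^{\pm1}],\qquad
\tilde A:=\tilde B\tilde\Psi\in\Z[x,u^{\pm1}].
\]
Multiplication by $\tilde B$ commutes with $\pi_N$. We obtain the congruence of Laurent polynomials
\begin{equation}\label{eq_cong}
\pi_N\tilde A\equiv0\mod N^2 .
\end{equation}

\smallskip\noindent\emph{Roots of unity.} Let $u_0$ be a tuple of roots of unity at which the constant coefficient, the leading coefficient and the discriminant of $B$ with respect to $x$ do not vanish. Such tuples are Zariski dense. Write $B(x,u_0)=b\prod_i(1-z_ix)$, with distinct non-zero $z_i$. The rational function $\Psi(x,u_0)$ has Taylor series
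\[
e-\sum_{n\ge1}c_nx^n,\qquad c_n=\sum_i\mu_iz_i^n,\qquad\mu_i\in\Z\setminus\{0\}.
\]
Infinitely many primes split completely in the number field generated by $u_0$ and the $z_i$. So we can embed this field in $\Q_p$, for an odd prime $p$, in such a way that $b$, the $z_i$ and their differences are units. Roots of unity in $\Q_p$ have order dividing $p-1$, so $u_0^p=u_0$.

The polynomial $\tilde B(x,u_0)$ has constant term $b^{2N}$, so it is invertible in $\Z_p[[x^N]]$. Dividing \eqref{eq_cong} by it gives
\[
c_{np^k}\equiv c_{np^{k-1}}\mod p^{2k}\qquad\text{for all }n,k\ge1 .
\]
Write $z_i=w_i\exp(\lambda_i)$ with $w_i^{p-1}=1$ and $\lambda_i\in p\Z_p$. The congruence becomes
\[
np^{k-1}(p-1)\sum_i\mu_i\lambda_iw_i^n\equiv0\mod p^{2k}.
\]
Letting $k\to\infty$ gives $\sum_i\mu_i\lambda_iw_i^n=0$ for all $n\ge1$. The $w_i$ are distinct, so all $\lambda_i$ vanish. Thus the $z_i$ are roots of unity.

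\smallskip\noindent\emph{Conclusion.} The complex factors of each $B_l$ are Galois conjugate, so they all involve $x$. Hence every component of the hypersurface $B=0$ in the torus dominates the $u$-torus. By the previous step, torsion points are Zariski dense in each component. Laurent's theorem \cite{Lau} states that an irreducible subvariety of a torus with dense torsion points is a torsion translate of a subtorus. So each $B_l$ is, up to a unit, a cyclotomic polynomial in one monomial.

A cyclotomic polynomial in $y$ is, up to sign, a product of factors $(1-y^m)^{\pm1}$. Therefore $\Psi$ is a constant plus a \emph{finite} linear combination of terms $x_\alpha/(1-x_\alpha)$. Perturb $d$ so that $d(\alpha)\neq0$ for these $\alpha$. Using $y/(1-y)=-1-y^{-1}/(1-y^{-1})$, we may assume $d(\alpha)>0$. The coefficients of an expansion of the form \eqref{eq_lambert} are unique, as one sees by looking at a term with least $d$ in the difference of two expansions. So the sum \eqref{eq_lambert} is finite.
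\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_conv}]
By Remark \ref{rmk_finite}, (i) implies (ii), which implies (iii). By Theorem \ref{thm_main} and \eqref{eq_sym}, we have $E=-E$. Let $A=-A$ be the subset of $E$ given by part \emph{1.}\ of Theorem \ref{thm_scv}. It suffices to prove (i) in the following two cases:
\begin{itemize}
\item[(I)] $A$ has full measure in $V_\C$;
\item[(II)] $Z$ is injective on $\Pi$ and $\Re A$ spans $V$.
\end{itemize}

Fix $\beta$ and a ray $\ell$. After rotating $Z$ we may assume $\ell=\Rp$. Write $Z=Z_1+iZ_2$ with $Z_1,Z_2\in V$. The words ``for thin $\Delta$'' mean ``for all $\Delta$ of small enough angle that contain $\ell$ in their interior''. We will show that for thin $\Delta$ only finitely many $\gamma$ with $Z(\gamma)\in\Delta$ have $\Omega_\beta(\gamma)\ne0$. This gives (i), by compactness of the circle of rays and by letting $\beta$ run over a basis of $\Gamma$. If $Z_1=0$ there is nothing to prove, so assume $Z_1\neq0$.

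\smallskip\noindent\emph{Step 1: the cross theorem.} Fix $\theta_0\in A$ and $0<\epsilon<1$. Let $B_0$ be an open ball about $\theta_0$, so large that its translates by periods cover $\theta_0+iV$. By the support property there is $\sigma>1$ such that
\[
\Re\theta(\gamma)\le(\sigma-R-1)|Z(\gamma)|
\]
for all $\theta\in B_0$ and all active $\gamma$. For integers $K\ge1$ put
\begin{gather*}
U_K:=B_0+\{\zeta Z_2:\zeta\in\C,\ |\zeta|<K\},\\
D_K:=\{s:1/K<\Re s<\sigma+K,\ |\Im s|<K\},\qquad D_K^0:=D_K\cap\{\Re s>\sigma\}.
\end{gather*}

Fix $K$. As $\Delta$ shrinks to $\ell$, the ratio $Z(\gamma)/|Z(\gamma)|$ tends to $1$ uniformly for $Z(\gamma)\in\Delta$. So for thin $\Delta$ we have $\theta-sZ\in T_\Delta$ on $U_K\times D^0_K$, and $1/s\in\HH_\Delta$ on $D_K$. Condition $(S_0)$ holds at each point of $A$. By part \emph{2.}\ of Theorem \ref{thm_scv}, the function $f(\theta,s):=F_{\beta,\Delta}(\theta-sZ)$ continues meromorphically to
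\[
X_K:=\{(\theta,s):u_K(\theta)+v_K(s)<1\},\qquad u_K:=\omega_{A\cap U_K,U_K},\quad v_K:=\omega_{D_K^0,D_K}.
\]
The open sets $X_K$ increase with $K$ and do not depend on $\Delta$.

The $v_K$ decrease to a subharmonic function $v$ on $\Re s>0$, with values in $[0,1]$ and vanishing for $\Re s>\sigma$. By the three lines theorem, $v\le1-\epsilon/\sigma$ for $\Re s\ge\epsilon$. The $u_K$ decrease to a bounded plurisubharmonic function $u$ on $B_0+\C Z_2$, with $u(\theta_0)=0$. By Liouville's theorem $u$ is constant on the lines $\theta+\C Z_2$.

Let $B\subset B_0$ be a ball about $\theta_0$ on which $u<\epsilon/\sigma$. In case (I) the function $u$ vanishes almost everywhere, hence identically, and we take $B=B_0$. In both cases
\begin{equation}\label{eq_cover}
(B+\C Z_2)\times\{\Re s\ge\epsilon\}\subset\bigcup_KX_K .
\end{equation}

\smallskip\noindent\emph{Step 2: continuation to a tube.} Modulo periods, every point of $\theta_0+iV$ has the form
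\[
\theta_1=\theta+i(aZ_1+bZ_2),\qquad\theta\in B,\quad a,b\in\R .
\]
In case (I) this holds with $a=b=0$. In case (II) no non-zero element of $\Pi$ is killed by both $Z_1$ and $Z_2$. So $i(\R Z_1+\R Z_2)$ is dense in $iV$ modulo periods, by Kronecker's theorem.

For such a $\theta_1$ we have
\[
\theta_1-\mu Z_1=\big(\theta+(a+ib+i\mu)Z_2\big)-(\mu-ia)Z .
\]
Choose a complex affine function $s(\vartheta)$ on $V_\C$ with $s(\theta_1-\mu Z_1)=\mu-ia$. By \eqref{eq_cover}, the map $\vartheta\mapsto(\vartheta+s(\vartheta)Z,s(\vartheta))$ sends a convex neighbourhood of the segment $\{\theta_1-\mu Z_1:\epsilon\le\mu\le\sigma+1\}$ into some $X_K$. For thin $\Delta$ we can pull back $f$ by this map. The result equals $F_{\beta,\Delta}$ near the end $\mu=\sigma+1$, which lies in $T_\Delta$.

Hence there is a ball $B_1$ about $\theta_1-\epsilon Z_1$, independent of $\Delta$, such that for thin $\Delta$ the function $F_{\beta,\Delta}$ continues meromorphically to $B_1-\R_{\ge0}Z_1$. It also continues to the translates of this set by periods. All these sets, and $T_\Delta$, are convex and stable under translation by $-\R_{\ge0}Z_1$. Any half-line in the direction $-Z_1$ eventually enters $T_\Delta$. So the continuations agree on overlaps.

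Since $iV$ is compact modulo periods, finitely many balls $B_1$ suffice. Thus there is a ball $O\subset V$ about $\Re\theta_0-\epsilon Z_1$ such that, for thin $\Delta$, the function $F_{\beta,\Delta}$ continues to the tube over $O-\R_{\ge0}Z_1$.

\smallskip\noindent\emph{Step 3: rationality.} The set $\Re A$ is symmetric and spans $V$. So we can choose finitely many points $\theta_0\in A$, and a small $\epsilon$, such that $0$ is interior to the convex hull of the points $\Re\theta_0-\epsilon Z_1$. Take $\Delta$ thin enough for all of them. The tubes of Step 2, together with $T_\Delta$, form a connected tube, and the continuations again agree on overlaps. By part \emph{3.}\ of Theorem \ref{thm_scv}, $F_{\beta,\Delta}$ is meromorphic on a convex open tube that contains $T_\Delta$ and $iV$.

Choose a primitive $d\in\Hom(\Pi,\Z)$ whose direction is close to that of $Z_1$. By the support property, $d(\gamma)\ge c\|\gamma\|$ with $c>0$ for all active $\gamma$ with $Z(\gamma)\in\Delta$. Then $-\mu d\in T_\Delta$ for large $\mu$. By convexity our tube contains $\mu d+iV$ for all $\mu<\mu_0$, where $\mu_0>0$.

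Take monomial coordinates $(q,u)$ in which $x_\gamma$ has degree $d(\gamma)$ in $q$. Then $F_{\beta,\Delta}=\sum_{k\ge0}P_k(u)q^k$, with integer Laurent polynomials $P_k$. For $u$ in the unit torus, the series converges uniformly when $q$ is small. It continues meromorphically in $\log q$, with period $2\pi i$, to $\Re\log q<\mu_0$. By Lemma \ref{lem_borel} it is rational, and Lemma \ref{lem_arith} completes the proof.
\end{proof}

\begin{exm}
Injectivity of $Z$ cannot be omitted. We construct an infinite structure whose problem has holomorphic solutions for an open set of $\xi$. The method, rounding coefficients in the Bernstein basis, goes back to Kantorovich.

Take $\Pi_0=\Z\delta\oplus\Z\kappa$ with $Z(\delta)=1$ and $Z(\kappa)=0$. Put $q=x_\delta$, $u=x_\kappa$ and $y=u+u^{-1}$. The active classes will be among the $\pm(k\delta+l\kappa)$ with $k\ge1$ and $|l|\le k$. Write $\Omega^{[k]}(u)=\sum_l\Omega(k\delta+l\kappa)u^l$. Then
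\[
W:=\sum_{Z(\gamma)>0}\Omega(\gamma)\Li_2(x_\gamma)=\sum_{k\ge1}W_k(u)q^k,\qquad
W_k(u)=\sum_{m\mid k}\frac{\Omega^{[k/m]}(u^m)}{m^2}.
\]
The polynomials $y^i(1-y)^{k-i}$, $0\le i\le k$, form a basis of the integer polynomials in $y$ of degree at most $k$. So we can choose inductively non-zero $\Omega^{[k]}\in\Z[y]$ of degree at most $k$ such that
\[
W_k=\sum_{i=0}^k\epsilon_{k,i}\,y^i(1-y)^{k-i},\qquad|\epsilon_{k,i}|\le1 .
\]
By M\"obius inversion, the coefficients of $\Omega^{[k]}(u)$ have absolute sum at most $2(k+1)3^k$. So the structure is convergent.

The series $W$ converges where $|q|<3/2$, $|y|<2/3$ and $|1-y|<2/3$. For $\Delta\supset\Rp$, the function $\log F_{\beta,\Delta}$ is a linear combination of $q\partial_qW$ and $u\partial_uW$. Suppose that $\xi$ satisfies the two inequalities on $y$, and that $2/3<|\xi(\delta)|<3/2$. Then $\xi^{-1}$ satisfies them too. By \eqref{eq_sym}, every $\log S_{\beta,\Delta}$ is holomorphic and bounded on $\HH_\Delta$, and Theorem \ref{thm_main} gives a solution without zeroes or poles.
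\end{exm}

\section{Dense active rays and Calabi-Yau threefolds}\label{sec_cy}

\subsection{An obstruction for every constant term}

An active ray $\ell$ is \emph{simple} if the active classes with central charge on $\ell$ are all positive multiples of one primitive class $\gamma_\ell\in\Pi$, and $\gamma_\ell$ is not null.

\begin{thm}\label{thm_dense}
If Problem \ref{pb} has a solution for some $\xi$, then the simple rays are nowhere dense in the circle of rays.
\end{thm}
\begin{proof}
Suppose not. For a simple ray $\ell$, one of the numbers $|\xi(\gamma_{\pm\ell})|$ is at least $1$, and some element of a fixed basis of $\Gamma$ pairs non-trivially with $\gamma_\ell$. A finite union of nowhere dense sets is nowhere dense. So there are a class $\beta$ and an open arc $I$ in which the simple rays with
\begin{equation}\label{eq_good}
\bra\beta,\gamma_\ell\ket\neq0,\qquad|\xi(\gamma_\ell)|\ge1
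\end{equation}
are dense.

For a non-active ray $r=e^{i\phi}\Rp$, put $y_\phi(s):=Y_{\beta,r}(e^{i\phi}/s)$, where $\Re s>0$. Consider the half-strips
\[
\mathcal B_k:=\{s:\Re s>0,\ 1/k<\Im s<2/k\}.
\]
We claim that for each such $\phi$ there are positive integers $k,M$ with
\begin{equation}\label{eq_strip}
M^{-1}\le|y_\phi|\le M\quad\text{on }\mathcal B_k .
\end{equation}
Indeed, by $RH_3$ there is $\epsilon>0$ such that bounds of this kind hold on $\mathcal B_k\cap\{|s|<\epsilon\}$ for every $k$. For large $k$, the rest of $\mathcal B_k$ lies in the region $|s|\ge\epsilon$, $|\arg s|\le\pi/4$. In that region $y_\phi$ tends to $1$ at infinity, so it has finitely many zeroes and poles. For large $k$ the closure of $\mathcal B_k$ avoids them. This proves the claim.

Only countably many rays are active. By Baire's theorem, there are $k$, $M$ and an open subarc $I'\subset I$ in which the non-active rays satisfying \eqref{eq_strip} are dense. By the support property, $I'$ contains a simple ray $\ell=e^{i\psi}\Rp$ that satisfies \eqref{eq_good} and has $|Z(\gamma_\ell)|>2\pi k$.

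Let $\Delta$ shrink to $\ell$, with boundary angles $\phi>\psi>\phi'$ that satisfy \eqref{eq_strip}. On any compact subset of $\mathcal B_k$, the functions
\[
S_{\beta,\Delta}(e^{i\psi}/s)=y_\phi\big(e^{i(\phi-\psi)}s\big)\big/y_{\phi'}\big(e^{i(\phi'-\psi)}s\big)
\]
eventually have modulus between $M^{-2}$ and $M^2$. Where $\Re s$ is large they tend to $f(q)$, by dominated convergence, with
\[
f(q):=\prod_{m\ge1}(1-q^m)^{\Omega_\beta(m\gamma_\ell)},\qquad q=\xi(\gamma_\ell)\,e^{-|Z(\gamma_\ell)|s}.
\]
By Vitali's theorem this function of $s$ continues holomorphically to $\mathcal B_k$, with the same bounds. The half-strip is wider than the period $2\pi/|Z(\gamma_\ell)|$. So $f$ and $1/f$ are bounded and holomorphic on the disc $|q|<|\xi(\gamma_\ell)|$, which contains the unit disc.

Both $f$ and $1/f$ have integer Taylor coefficients. By Parseval's identity both are polynomials, so $f=1$. This is impossible, because some exponent $\Omega_\beta(m\gamma_\ell)$ is non-zero.
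\end{proof}

\begin{exm}
The theorem is optimal. Let $\mathcal K$ be any non-empty closed nowhere dense set of rays with $\mathcal K=-\mathcal K$. We construct a solvable problem whose active rays are simple and accumulate exactly on $\mathcal K$.

Take $\Pi_0=\Z[i]$, let $Z$ be the inclusion in $\C$, and let $\xi=1$. Choose pairwise disjoint open sectors $\pm I_j$, $j\ge1$, that accumulate exactly on $\mathcal K$. Choose $\gamma_j\in\Pi_0$ such that the segment $[\gamma_j-1,\gamma_j+1]$ lies in the middle third of $I_j$. Give $\Omega$ the values $1,-2,1$ at $\gamma_j-1,\gamma_j,\gamma_j+1$, extend it evenly, and let it vanish elsewhere.

If $I_j\subset\Delta$, these three classes contribute to $\log S_{\beta,\Delta}(t)$ a second difference of the function $z\mapsto\bra\beta,z\ket\log(1-e^{-z/t})$. For $t\in\HH_\Delta$ and $z$ on the segment, $z/t$ stays in a closed subsector of the right half-plane that depends only on $I_j$. There the first two $z$-derivatives of $\log(1-e^{-z/t})$ are $O(|z|^{-1})$ and $O(|z|^{-2})$, uniformly in $t$. So the contribution is $O(\|\beta\|/|\gamma_j|)$. We take $\gamma_j$ so large that it is at most $2^{-j}\|\beta\|$.

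A sector $\Delta$ meets at most two of the $\pm I_j$ without containing them. Hence $S_{\beta,\Delta}$ is a finite product times the exponential of a bounded holomorphic function. A solution exists by Theorem \ref{thm_main} and Remark \ref{rmk_sym}.
\end{exm}

\subsection{Curve-counting BPS structures}

Let $H$ be a lattice and $\Pi_0=H\oplus\Z\delta$. For $\alpha+k\delta\neq0$ put
\begin{equation}\label{eq_gv}
Z(\alpha+k\delta)=v(\alpha)+k,\qquad\Omega(\alpha+k\delta)=n_\alpha .
\end{equation}
Here the $n_\alpha=n_{-\alpha}$ are integers of at most exponential growth. The homomorphism $v\colon H\to\C$ satisfies $|\Im v(\alpha)|\ge c\|\alpha\|$, with $c>0$, whenever $n_\alpha\neq0$.

This is the form of the BPS structures of one-dimensional sheaves on a Calabi-Yau threefold \cite{B1,B3,Kos}. In that setting $v$ is the complexified K\"ahler class, $n_\alpha$ is the genus zero Gopakumar-Vafa invariant of an effective class $\alpha$, and $e:=-n_0$ is the Euler characteristic.

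We call $v$ \emph{very general} if linearly independent classes have $\R$-linearly independent central charges. This excludes a set of measure zero. When $H$ has rank one it only requires $\Im v\neq0$.

\begin{thm}\label{thm_cy}
Consider Problem \ref{pb} for the structure \eqref{eq_gv}.
\begin{enumerate}
\item If infinitely many $n_\alpha$ are non-zero and $v$ is very general, there is no solution for any $\xi$.
\item Suppose that finitely many $n_\alpha$ are non-zero and $e\neq0$. Let $\xi$ be unitary, with $\xi(\delta)$ a root of unity of order $d$. There is a solution if and only if
\begin{equation}\label{eq_li}
\sum_{\alpha\in H}n_\alpha\Li_3\big(\xi(\alpha)^d\big)=0\qquad\text{and}\qquad
\sum_{\alpha\in H}n_\alpha\Li_2\big(\xi(\alpha)^d\big)\,\alpha=0 .
\end{equation}
For $\xi=1$ this means $e=2\sum_{\Im v(\alpha)>0}n_\alpha$.
\end{enumerate}
\end{thm}
\begin{proof}
In \emph{1.}\ all active rays are simple, and $\Im v(\alpha)$ is unbounded on the classes with $n_\alpha\ne0$. So the rays through the points $v(\alpha)+k$ are dense, and Theorem \ref{thm_dense} applies.

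In \emph{2.}\ the Stokes products converge on all of $\HH_\Delta$, so $(S_0)$ holds. The active rays can accumulate only at $\pm\Rp$, which are themselves active. By Remark \ref{rmk_finite}, finitely many factors affect neither $(S_1)$ nor $(S_2)$. So we need only consider sectors $\pm\Delta$ with $\Rp$ in the interior of $\Delta$.

Choose $K$ so large that for $k\ge K$ and $n_\alpha\neq0$ we have $v(\alpha)+k\in\Delta$, and $\Re\big((v(\alpha)+k)/t\big)\ge c'k/|t|$ on $\HH_\Delta$, with $c'>0$. Up to finitely many factors, $S_{\beta,\Delta}$ is the product $S'$ over these classes. Expanding the logarithms gives $-\log S'(t)=\sum_{m\ge1}g_m(m/t)/m$, where
\[
g_m(z):=\sum_\alpha\sum_{k\ge K}n_\alpha\bra\beta,\alpha+k\delta\ket\,\xi(\alpha)^m\xi(\delta)^{km}e^{-(v(\alpha)+k)z}.
\]
Sum the geometric series in $k$. Uniformly for $m\in\Z$ and $1/z\in\HH_\Delta$, we find $g_m(z)=O(e^{-c'|z|})$ when $|z|\ge1$, and
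\[
g_m(z)=a_mz^{-2}+b_mz^{-1}+h_m+O(|z|)\qquad\text{when }|z|\le1 .
\]
Here $a_m=b_m=0$ unless $d\mid m$, in which case
\[
a_m=\bra\beta,\delta\ket\sum_\alpha n_\alpha\xi(\alpha)^m,\qquad
b_m=\sum_\alpha n_\alpha\xi(\alpha)^m\big(\bra\beta,\alpha\ket-v(\alpha)\bra\beta,\delta\ket\big).
\]
The sequence $h_m$ is a sum of terms $\xi(\alpha)^m$ times a $d$-periodic sequence. So it is a finite linear combination of sequences $w^m$ with $|w|=1$. Let $h$ be the coefficient of $w=1$. Splitting the sum at $m=|t|$, we obtain
\begin{equation}\label{eq_asym}
-\log S'(t)=t^2\sum_{m\ge1}\frac{a_m}{m^3}+t\sum_{m\ge1}\frac{b_m}{m^2}+h\log|t|+O(1).
\end{equation}
So $S'$ is moderate on $\HH_\Delta$ exactly when both sums vanish. This holds for all $\beta$ if and only if \eqref{eq_li} holds.

By \eqref{eq_sym}, passing to $-\Delta$ and $-t$ changes the sign of the logarithm and replaces $\xi$ by $\xi^{-1}$, that is, $g_m$ by $g_{-m}$. This replacement preserves \eqref{eq_li}, since $n_\alpha=n_{-\alpha}$, and it preserves $h$. So \eqref{eq_li} is equivalent to $(S_1)$. When it holds, the terms $\pm h\log|t|$ cancel in $J_\beta$ for a symmetric choice of rays, and $(S_2)$ holds too. Theorem \ref{thm_main} completes the proof.
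\end{proof}

In the cases not listed in Theorem \ref{thm_cy}, for instance when $\xi(\delta)$ has infinite order, Theorem \ref{thm_main} still applies. We have not reduced its conditions to a closed formula there.

\subsection{Relation with the works \cite{BT} and \cite{Kos}}\label{sec_rel}

The fibre classes of an elliptic Calabi-Yau threefold give the structure \eqref{eq_gv} with $H=\Z$ and $n_\alpha=-e$ for all $\alpha$. Bridgeland and Tulli construct a weak solution at $\xi=1$ by Borel summation, and ask in \cite[Section 1.3]{BT} for a solution of the full problem. By Theorem \ref{thm_cy} there is none when $e\neq0$, even with poles allowed and with any constant term. Proposition \ref{prop_gamma}, with $p=3$, extends their existence result for weak solutions to all unitary $\xi$.

For the resolved conifold $e=2$, and there is one effective class with non-zero invariant, equal to $1$. So the criterion holds at $\xi=1$, in agreement with \cite{B2}.

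Koseki \cite{Kos} superposes conifold functions for any threefold with finitely many non-zero $n_\alpha$. His Theorem 2.6 asserts that they also satisfy the polynomial bound at infinity. However, for $\xi=1$, $\bra\beta,\delta\ket=1$ and $\Rp$ in the interior of $\Delta$, formula \eqref{eq_asym} gives
\[
\log|S_{\beta,\Delta}(t)|=\Big(e-2\sum_{\Im v(\alpha)>0}n_\alpha\Big)\,\zeta(3)\,\Re(t^2)+O(\log|t|).
\]
Unless the bracket vanishes, this product is not a quotient of moderate functions, even on closed subsectors. So that part of the assertion needs the hypothesis $e=2\sum_{\Im v(\alpha)>0}n_\alpha$. It fails, for example, for flops of length one and width $k\ge2$, where $e=2$ and the only non-zero Gopakumar-Vafa invariant is $k$. The jump relations and the asymptotics at the origin in \cite{Kos} are not affected by this observation.

\end{document}
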